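# Global convergence of symmetric FastICA for vector- and tensor-valued data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetric FastICA is a standard algorithm of independent component analysis, but beyond two dimensions its convergence theory has been local. We show that, among odd nonlinearities, the cubic is the only one for which the algorithm has no spurious attractor in any independent component model. For the cubic we prove, in every dimension and for kurtoses of arbitrary signs, that the iteration converges to a separating matrix from almost every start, unless the matrix being orthogonalized tends to rank deficiency two or more. A reflection step, used only below an arbitrarily small tolerance, removes this alternative. The results hold in each mode of the tensor independent component model. With the reflection step, one run from a random start gives a root-$n$ consistent estimate without requiring distinct kurtoses.

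## 1. Introduction

### 1.1. Review of the symmetric FastICA iteration

This paper asks when symmetric FastICA finds the independent components from an arbitrary starting value. The question is easiest to state for vectors. After standardization the independent component model reads $x=Az$, where $A$ is an orthogonal $p\times p$ matrix and $z$ has independent standardized components. Given an odd function $g$, the algorithm of Hyvärinen [6] repeatedly replaces an orthogonal matrix $W$ by the orthogonal polar factor of

$$
T_g(W)=\mathrm E\{g(Wx)x^\top\}-\operatorname{diag}\{\mathrm E\,g'(Wx)\}\,W. \tag{1}
$$

The usual choices of $g(y)$ are $y^3$, $\tanh y$ and $ye^{-y^2/2}$. The aim is to reach a *separating* matrix, one for which $WA$ is a signed permutation matrix.

The same question arises for tensors. The TFOBI estimate of Virta, Li, Nordhausen and Oja [15] is computed by eigendecompositions, but it needs distinct average kurtoses in each mode. TJADE [16] only needs at most one of these averages to vanish, at the price of a nonconvex optimization. The tensor version of FastICA suggested at the end of [15] is nonconvex as well. Limit theory for such methods, e.g., [12, 16], describes a global optimizer or a consistent root, and does not say that an algorithm finds it.

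### 1.2. Review of convergence results

For the cubic nonlinearity, extraction of one component at a time is globally convergent [7], and a high-dimensional theory with a special initialization is given in [3]. For the symmetric algorithm, Oja and Yuan [13] and Wei [17] proved local convergence, and [2] describes the fixed points. Convergence to saddle points was reported in [14], and spurious solutions for particular non-cubic nonlinearities were studied in [18]. Global results for Jacobi-type methods, such as [11], give convergence to stationary points.

When all kurtoses are equal, the cubic iteration is the matching, stretching and projection algorithm of Zhai et al. [19]. They proved global convergence for $p=2$ and conjectured it in all dimensions. Recently Jin [8] showed that the associated criterion $\sum u_{ia}^4$ has no local maxima on the orthogonal group besides the signed permutations.

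That result does not settle the behaviour of the iteration. FastICA is not a gradient step, its usual criterion involves absolute values when the kurtoses have mixed signs, and the polar factor is discontinuous at singular matrices. Standard saddle-avoidance theorems [10] also need a map that cannot send a set of positive measure into a null set.

### 1.3. Global convergence for vector- and tensor-valued data

Assuming that at most one kurtosis vanishes, we prove the following.

1. The unmodified cubic iteration has no spurious attractor, whatever the dimension and the signs of the kurtoses (Theorem 5.1.1).
2. From almost every start it converges cubically to a separating matrix, unless the second smallest singular value of (1) tends to zero. With a reflection step at nearly singular matrices there is no exception (Theorem 5.4.1).
3. Every odd nonlinearity that is not a polynomial of degree at most three has a spurious attractor in some bivariate model (Theorem 6.1.1).
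4. For tensors of any order, the sample algorithm with the reflection step and a random start is root-$n$ consistent. If no kurtosis vanishes, it computes the global maximizer of the kurtosis criterion with probability tending to one (Theorem 7.1.1).

For $p\ge4$ we have not shown that the exception in item 2 has probability zero when the reflection step is omitted. The conjecture of [19] is thus proved up to this exception, which can be monitored during the run.

Section 2 fixes the notation and Section 3 recalls the model. Section 4 defines the algorithm and removes the signs of the kurtoses from the problem. Section 5 proves global convergence, Section 6 treats other nonlinearities and Section 7 the sample version. Section 8 lists what remains open.

## 2. Notation

We write $\mathcal U^p$ for the orthogonal matrices and $\mathcal S^p$ for the signed permutation matrices. Norms, distances and $\langle\cdot,\cdot\rangle$ are those of Frobenius, and $U^{\circ3}$ is the entrywise cube. "Null" and "almost every" refer to Haar measure. The tangent vectors of $\mathcal U^p$ at $U$ are the matrices $\Theta U$ with $\Theta$ skew-symmetric, and the normal vectors are $\Lambda U$ with $\Lambda$ symmetric.

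A *polar factor* of $N$ is any maximizer $Q\in\mathcal U^p$ of $\langle N,Q\rangle$. Equivalently, $N=\Lambda Q$ with $\Lambda$ positive semidefinite. The maximum is the sum of the singular values of $N$.

Finally, $H_j$ is the $j$th monic Hermite polynomial for the standard normal density $\phi$.

## 3. Independent component models

The tensor independent component model of [15] is

$$
X=\mu+Z\odot_1\Omega_1\cdots\odot_r\Omega_r\in\mathbb R^{p_1\times\cdots\times p_r},
$$

where the $\Omega_m$ are invertible and $\odot_m$ is multiplication along the $m$th mode. Vectors correspond to $r=1$.

**Assumption 1.** The entries of $Z$ are independent, with zero means, unit variances and finite fourth moments.

**Assumption 2.** For each mode, at most one face of $Z$ in that mode has average excess kurtosis zero.

Center $X$, multiply each mode by the symmetric inverse square root of its $m$-mode covariance matrix, and rescale so that the mean square of the entries is one. By [15, Theorem 5.3.1] the result is $Z\odot_1A_1\cdots\odot_rA_r$ with orthogonal $A_m$.

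The modes are treated separately, so fix $m$ and put $p=p_m\ge2$, $q=\prod_{s\ne m}p_s$ and $A=A_m$. Let $X_{(m)}$ be the $p\times q$ flattening of the standardized tensor and $Z_{(m)}=(z_{al})$ that of $Z$. Then

$$
M:=X_{(m)}X_{(m)}^\top=AZ_{(m)}Z_{(m)}^\top A^\top .
$$

Let $\kappa_a=q^{-1}\sum_l(\mathrm Ez_{al}^4-3)$ and $K=\operatorname{diag}(\kappa_1,\dots,\kappa_p)$. If some $\kappa_a$ is zero, we label it $\kappa_p$.

## 4. From FastICA to tensorial FastICA

### 4.1. The $m$-mode update

For $W\in\mathcal U^p$ define

$$
T(W)=q^{-1}\mathrm E\{\operatorname{diag}(WMW^\top)\,WM\}-(q+2)W .
$$

This uses the same contraction of the fourth moments as TJADE [16]. For $q=1$ it is (1) with $g(y)=y^3$.

**Lemma 4.1.1.** *With $U=WA$ we have $T(W)A=N(U)$, where $N(U):=U^{\circ3}K$.*

*Proof.* Let $u^\top$ be a row of $U$ and $y=Z_{(m)}^\top u$. The entries of $y$ are independent and standardized, and $\mathrm E(y_l^3z_{al})=(\mathrm Ez_{al}^4-3)u_a^3+3u_a$. Hence

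$$
\mathrm E\Big(\|y\|^2\sum_l y_lz_{al}\Big)=q\kappa_au_a^3+3qu_a+q(q-1)u_a ,
$$

which is the claim. ∎

We work with $U=WA$ from now on, so that the separating matrices are the elements of $\mathcal S^p$. Let $h(U)$ be the sum of the singular values of $N(U)$ and $\sigma(U)$ the second smallest of them. Both can be computed from $T(W)$.

### 4.2. The method in total

Choose a tolerance $\tau\ge0$ and a starting value $U_0$. One iteration consists of two steps.

1. Compute a polar factor $U_k^+$ of $N(U_k)$.
2. If $\sigma(U_k)<\tau$, take a unit left singular vector $y_k$ belonging to $\sigma(U_k)$ and form $U_k^\flat=(I-2y_ky_k^\top)U_k^+$. If in addition $h(U_k^\flat)>h(U_k^+)+\sigma(U_k)$, put $U_{k+1}=U_k^\flat$. In all other cases put $U_{k+1}=U_k^+$.

The reflection is omitted when $\tau=0$ or $p=2$, and this gives the classical algorithm. Otherwise, if both inequalities in Step 2 hold weakly and one is an equality, either decision is allowed. A *run* is any sequence produced by these rules.

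### 4.3. The signs of the kurtoses

**Lemma 4.3.1.** *Write $K=|K|\Sigma$ with $\Sigma$ a diagonal sign matrix. If $(U_k)$ is a run for $K$, then $(U_k\Sigma^k)$ is a run for $|K|$.*

*Proof.* Put $\tilde U_k=U_k\Sigma^k$. Cubing commutes with sign changes of columns, so $U_k^{\circ3}K=\tilde U_k^{\circ3}|K|\,\Sigma^{k+1}$. Right multiplication by $\Sigma^{k+1}$ carries polar factors to polar factors. It leaves singular values and left singular vectors unchanged, and so also the values of $h$. ∎

The iteration therefore does not see the signs of the kurtoses. Since $\mathcal S^p$ is invariant under $\Sigma$, we assume in the proofs of Section 5 that all $\kappa_a\ge0$.

## 5. Global convergence

### 5.1. Ascent and unstable directions

Define

$$
f(U)=\sum_{i,a}|\kappa_a|u_{ia}^4,\qquad G(Q,U)=\sum_{i,a}|\kappa_a|(q_{ia}-u_{ia})^4 .
$$

The first lemma is the usual ascent argument for maximizing a convex function [9, 19], with a remainder term.

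**Lemma 5.1.1.** *For $U,Q\in\mathcal U^p$,*

$$
f(Q)\ge f(U)+4\langle N(U),Q-U\rangle+\tfrac13G(Q,U). \tag{2}
$$

*Moreover $f\le h$, and every polar factor $U^+$ of $N(U)$ satisfies*

$$
h(U^+)\ge f(U^+)\ge h(U)+3\{h(U)-f(U)\}+\tfrac13G(U^+,U). \tag{3}
$$

*Proof.* For real $u$ and $d$ we have $(u+d)^4-u^4-4u^3d=d^2(6u^2+4ud+d^2)\ge d^4/3$, which gives (2). The rest follows from $f(U)=\langle N(U),U\rangle\le h(U)=\langle N(U),U^+\rangle$. ∎

A matrix $U$ is a critical point of $f$ exactly when $\Lambda=N(U)U^\top$ is symmetric. At such a point define two forms on the tangent space,

$$
\mathfrak a(V,V')=3\sum_{i,a}\kappa_au_{ia}^2v_{ia}v'_{ia},\qquad \mathfrak b(V,V')=\operatorname{tr}(V^\top\Lambda V').
$$

For $V=\Theta U$, the second derivative of $f(e^{s\Theta}U)$ at $s=0$ is $4\{\mathfrak a(V,V)-\mathfrak b(V,V)\}$. The direction used in the next lemma is due to Jin [8], who treated equal weights.

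**Lemma 5.1.2.** *At every critical point $U\notin\mathcal S^p$ there is a tangent vector $V$ with $\mathfrak a(V,V)>0$ and $\mathfrak a(V,V)\ge\frac32\mathfrak b(V,V)$.*

*Proof.* Among the entries with $u_{ia}^2<1$, choose one that maximizes $c=\kappa_au_{ia}^2$, and put $t=u_{ia}^2$. At least two columns of $U$ are not signed coordinate vectors, so $c>0$ by Assumption 2. No entry in row $i$ or column $a$ is then $\pm1$. Consequently

$$
R:=\sum_{b\ne a}\kappa_bu_{ib}^4+\kappa_a\sum_{j\ne i}u_{ja}^4\le2c(1-t).
$$

Let $y=Ue_a$, $\Theta=e_iy^\top-ye_i^\top$ and $V=\Theta U$. Then $v_{ia}=1-t$, while $v_{jb}=-u_{ja}u_{ib}$ for all other entries. Keeping only row $i$ and column $a$ gives

$$
\mathfrak a(V,V)\ge3c(1-t)^2+3tR\ge\tfrac32(1+t)R ,
$$

and the middle expression is positive. Since $\Lambda y=N(U)e_a$,

$$
\mathfrak b(V,V)=\Lambda_{ii}+y^\top\Lambda y-2u_{ia}\,e_i^\top\Lambda y=R. \qquad ∎
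$$

**Definition 5.1.1.** A *spurious attractor* is a non-empty compact set $\mathcal A\subset\mathcal U^p$ that contains no separating matrix, such that the iterates approach $\mathcal A$ from almost every start in some neighbourhood of $\mathcal A$.

This covers attracting fixed points, cycles and more complicated invariant sets.

**Theorem 5.1.1.** *Under Assumptions 1 and 2, the classical cubic iteration ($\tau=0$) has no spurious attractor.*

*Proof.* The function $f$ is invariant under sign changes of columns. By Lemmas 4.3.1 and 5.1.1 it is therefore nondecreasing along every run, whatever the signs of the kurtoses.

Suppose $\mathcal A$ is a spurious attractor, and let $U^*$ maximize $f$ over $\mathcal A$. Almost every $U_0$ near $U^*$ satisfies $f(U_0)\le\lim f(U_k)\le f(U^*)$. By continuity $U^*$ is a local maximizer of $f$. Lemma 5.1.2 then gives $U^*\in\mathcal S^p$, a contradiction. ∎

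### 5.2. Convergence of a single run

If $\kappa_p=0$, the sign of the last column of $U_k$ has no effect on later steps. In this case we normalize it so that $\det U_k=1$ for $k\ge1$. The last column is then a polynomial function of the others.

Call $U^*$ a *regular fixed point* if $N(U^*)=\Lambda U^*$ with $\Lambda$ positive semidefinite and $\sigma(U^*)>0$.

**Lemma 5.2.1.** *Let $p\ge3$ and let $(U_k)$ be a run with $\sigma(U_k)>0$ for all $k$. Suppose that $\tau>0$, or that $\sigma(U_k)$ does not tend to zero. Then only finitely many reflections are made, and $U_k$ converges to a regular fixed point.*

*Proof.* We always have $h(U_{k+1})\ge h(U_k^+)$. By (3), $h(U_k)$ increases to a limit $h^*$, and both $h(U_k)-f(U_k)$ and $G(U_k^+,U_k)$ tend to zero. Every limit point $U^*$ thus has $f(U^*)=h(U^*)=h^*$, so it is a polar factor of $N(U^*)$.

Let $\tau>0$, and suppose that along a subsequence $\sigma(U_k)\to0$, $U_k\to U^*$, $U_k^+\to Q$ and $y_k\to y$. Then $G(Q,U^*)=0$ and $y^\top N(U^*)=0$. Hence $Q^\flat=(I-2yy^\top)Q$ satisfies $\langle N(U^*),Q^\flat\rangle=f(U^*)$.

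If $\kappa_p=0$, the last column of $U_k^+$ is in the left kernel of $N(U_k)$ and so is orthogonal to $y_k$. In every case, therefore, the reflection changes a column with $\kappa_a>0$, and $G(Q^\flat,U^*)>0$. Now (2) gives $h(Q^\flat)\ge f(Q^\flat)>h^*$. But Step 2 guarantees $h(U_{k+1})\ge h(U_k^\flat)-\sigma(U_k)$ along the subsequence, which gives $h^*\ge h(Q^\flat)$.

This contradiction shows that $\liminf\sigma(U_k)>0$. Each reflection raises $h$ by at least $\sigma(U_k)$, so there are finitely many.

Under either hypothesis we now have $U_{k+1}=U_k^+$ for large $k$, the steps $\Delta_k=U_{k+1}-U_k$ tend to zero, and some limit point $U^*$ is a regular fixed point. Write $N(U_k)=\Lambda_kU_{k+1}$. For small $\Delta_k$ the nonzero eigenvalues of

$$
\Delta_k\Delta_k^\top=2I-U_{k+1}U_k^\top-U_kU_{k+1}^\top
$$

occur in equal pairs, so the largest is at most half the trace. Hence (2) yields

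$$
f(U_{k+1})-f(U_k)\ge2\operatorname{tr}(\Lambda_k\Delta_k\Delta_k^\top)\ge\sigma(U_k)\|\Delta_k\|^2 .
$$

Since $\Lambda_kU_k$ is normal at $U_k$, we also have $\|\operatorname{grad}f(U_k)\|\le C\|\Delta_k\|$.

We finish as in [1]. The Łojasiewicz inequality for analytic functions gives $\theta\in(0,1)$ with $|f-h^*|^\theta\le C\|\operatorname{grad}f\|$ near $U^*$. Put $e_k=h^*-f(U_k)\ge0$. While $U_k$ is near $U^*$, the three inequalities and concavity give

$$
\|\Delta_k\|\le C'\big(e_k^{1-\theta}-e_{k+1}^{1-\theta}\big).
$$

Starting from a late index at which $U_k$ is close to $U^*$, the run therefore stays in this neighbourhood and has finite length. Its limit is $U^*$. ∎

**Lemma 5.2.2.** *There is a null set $\mathcal N^*$ such that every run converging to a regular fixed point outside $\mathcal S^p$ eventually enters $\mathcal N^*$.*

*Proof.* Let $U^*$ be such a point. As $\Lambda$ has at most one zero eigenvalue, $\mathfrak b$ is positive definite on the tangent space. By the implicit function theorem, the condition that $N(U)Q^\top$ be symmetric has a unique solution $Q=\varphi(U)$ near $U^*$, and $\varphi$ is analytic. Differentiating the condition shows that its derivative $L$ at $U^*$ satisfies

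$$
\mathfrak b(LV,V')=\mathfrak a(V,V').
$$

Thus $L$ is self-adjoint for $\mathfrak b$ with nonnegative eigenvalues. By Lemma 5.1.2 one of them is at least $3/2$.

Split the tangent space into $E_u$ and $E_s$, spanned by the eigenvectors with eigenvalues above one and at most one, respectively. Let $\lambda>1$ be the smallest eigenvalue on $E_u$. In a chart with the norm given by $\mathfrak b$, take an open ball $B$ around $U^*$ on which the above uniqueness holds and $\|D\varphi-L\|_{\rm op}\le\eta:=(\lambda-1)/8$.

Let $\delta\ne0$ be the difference of two points whose $\varphi$-orbits stay in $B$. If $|\delta_u|\ge|\delta_s|$, the next difference $\delta'$ satisfies

$$
|\delta'_u|\ge(\lambda-2\eta)|\delta_u|>(1+2\eta)|\delta_u|\ge|\delta'_s| .
$$

The difference would then grow geometrically for ever, which is impossible. So the points whose orbits stay in $B$ lie on a Lipschitz graph over a subset of $E_s$, and this graph is null.

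Countably many such balls cover all regular fixed points outside $\mathcal S^p$. Let $\mathcal N^*$ be the union of their graphs. ∎

### 5.3. Null sets are not reached

It remains to exclude that a set of starts of positive measure is mapped into $\mathcal N^*$. The difficulty is that the set where $N(U)$ has maximal rank may be disconnected, so a nonzero Jacobian at one point is not enough. We treat all analytic continuations of the polar factor together.

Call $Q\in\mathcal U^p$ a *successor* of $U$ if $N(U)Q^\top$ is symmetric, or equivalently if $Q^\top N(U)$ is symmetric. Both $U^+$ and $U^\flat$ are successors. Let $\mathcal R$ be the open set on which $N(U)$ has $p$ distinct singular values.

**Lemma 5.3.1.** *Let $p\ge3$. The complement of $\mathcal R$ is null. For every null set $\mathcal N$, the set of $U\in\mathcal R$ with a successor in $\mathcal N$ is null.*

*Proof.* **Step 1: a family of curves.** For $j<b$ let $l=l(j,b)$ be the smallest index different from $j$ and $b$. Let $\mathcal W$ be the set of positive weights $w_{jb}=w_{bj}$ such that $\max w<1.1\min w$ and, for all $j<b$,

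- $w_{jl}+w_{lb}$ is strictly the smallest of the sums $w_{jc}+w_{cb}$ with $c\ne j,b$;
- $w_{jl}$ is strictly the smallest of the numbers $w_{jc},w_{bc}$ with $c\ne j,b$.

This is an open cone. It contains the weights $w_{1j}=w_0+j$ and $w_{jb}=w_0+3p$, $1<j<b$, when $w_0$ is large.

Take integer weights $w\in\mathcal W$ and a skew-symmetric $\Theta^*$ with nonzero off-diagonal entries. Put $\Theta_{jb}=\Theta^*_{jb}t^{w_{jb}}$, $U(t)=e^{\Theta}$ and $s=t^{\min w}$, and let $t\downarrow0$. Write $x\asymp t^v$ if $x/t^v$ has a finite nonzero limit. With $\rho_j=\sum_c\Theta_{jc}^2$, the two conditions give

$$
\rho_j-\rho_b\asymp t^{2w_{jl}},\qquad(\Theta^2)_{jb}\asymp t^{w_{jl}+w_{lb}}. \tag{4}
$$

Both quantities are at least of order $s^{2.2}$ in absolute value.

Split $N(U(t))=D+F$ into its diagonal and off-diagonal parts. Expanding the exponential gives

$$
d_j=\kappa_j\big(1-\tfrac32\rho_j\big)+O(s^3),\qquad
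F_{jb}=\kappa_b\big\{\Theta_{jb}^3+\tfrac32\Theta_{jb}^2(\Theta^2)_{jb}\big\}+O(s^5). \tag{5}
$$

Hence $|d_j-d_b|\ge cs^{2.2}$ and $d_j+d_b\ge c$ for some $c>0$, while $F=O(s^3)$. By Weyl's inequality $U(t)\in\mathcal R$ for small $t>0$.

The discriminant of $N^\top N$ is therefore a polynomial that does not vanish identically on the rotation group. Changing the sign of a column gives the same on the other component of $\mathcal U^p$. This proves the first claim.

**Step 2: the leading terms of a successor.** Let $Q=Q(t)$ be a successor of $U(t)$ that depends continuously on $t\ge0$. Adding and subtracting the $(j,b)$ entries of the two symmetry conditions gives

$$
(d_j\pm d_b)(Q_{bj}\mp Q_{jb})=(QF^\top-FQ^\top)_{jb}\pm(F^\top Q-Q^\top F)_{jb}. \tag{6}
$$

The right side is $O(s^3)$, so the off-diagonal entries of $Q$ are $O(s^{0.8})$. Thus $Q(0)$ is a diagonal sign matrix $J$.

Put $\epsilon=J_jJ_b$ and $\xi_{jb}=Q_{bj}-\epsilon Q_{jb}$ for $j<b$. Up to signs, the $\xi_{jb}$ are the entries of $QJ-(QJ)^\top$. They form an analytic chart near $J$, with $\|Q-J\|\le C\|\xi\|$. Substituting (5) into (6) yields

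$$
(d_j+\epsilon d_b)\,\xi_{jb}=J_j\big\{-2(\kappa_j+\epsilon\kappa_b)\Theta_{jb}^3+3(\kappa_j-\epsilon\kappa_b)\Theta_{jb}^2(\Theta^2)_{jb}\big\}+O(s^5+s^3\|\xi\|). \tag{7}
$$

Call the pair $j<b$ *resonant* if $\kappa_j+\epsilon\kappa_b=0$, that is, if $\kappa_j=\kappa_b$ and $J_j\ne J_b$.

From (7), $\|\xi\|\le C(s^{1.8}+s^{0.8}\|\xi\|)$, so $\xi=O(s^{1.8})$. The remainder in (7) is then $O(s^{4.8})$. The main term is at least of order $s^{3.3}$ for a non-resonant pair and $s^{4.4}$ for a resonant one. Using (4) we obtain $\xi_{jb}\asymp t^{v_{jb}}$, where

$$
v_{jb}=\begin{cases}3w_{jb},&\text{for a non-resonant pair},\\ 2w_{jb}+w_{lb}-w_{jl},&\text{for a resonant pair}.\end{cases} \tag{8}
$$

All these exponents are positive.

**Step 3: for each $J$, the linear map $w\mapsto v$ is injective.** Let $z$ be in its kernel. Then $z_{jb}=0$ for non-resonant pairs, and $2|z_{jb}|\le|z_{lb}|+|z_{jl}|$ for all pairs.

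Two of $J_1,J_2,J_3$ agree, so one of $z_{12},z_{13},z_{23}$ is zero. Each of the other two is at most half the other in absolute value, so they are zero as well. For $b>3$ we get $2|z_{1b}|\le|z_{2b}|$ and $2|z_{2b}|\le|z_{1b}|$, so both vanish. All remaining pairs have $l=1$, and hence $z=0$.

**Step 4: no branch is degenerate.** On a small ball $\mathcal G\subset\mathcal R$ choose analytic unit eigenvectors $y_j$ of $NN^\top$ and corresponding ones $z_j$ of $N^\top N$. The successors are exactly the $2^p$ matrices $\sum_j\pm y_jz_j^\top$. Each of these branches is analytic and semialgebraic.

It suffices to show that no branch has identically vanishing Jacobian determinant. Each branch is then a local diffeomorphism outside a null set, and the second claim follows.

Suppose that some branch does have vanishing Jacobian. After changing the sign of a column we may assume that $\mathcal G$ consists of rotations. By Sard's theorem the image of the branch is null. A semialgebraic set has the same dimension as its Zariski closure [4, Proposition 2.8.2]. So some polynomial $\psi$ vanishes on the image without vanishing identically on either component of $\mathcal U^p$.

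At each $J$, expand $\psi$ as a nonzero power series in $\xi$. By Dickson's lemma its exponent vectors have finitely many coordinatewise minimal elements $\alpha$. Thus $\psi=\sum_\alpha\xi^\alpha\psi_\alpha(\xi)$, with $\psi_\alpha$ analytic and $\psi_\alpha(0)\ne0$.

By Step 3 we can choose integer weights $w\in\mathcal W$ such that, for each $J$, the numbers $\alpha^\top v$ are distinct. This only requires avoiding finitely many hyperplanes. Choose also $\Theta^*$ as in Step 1 with $e^{\Theta^*}\in\mathcal G$.

A real analytic matrix function on a compact interval has an analytic singular value decomposition, if the singular values are allowed to be signed and unordered [5, Theorem 1]. Write $N(U(t))=Y(t)S(t)\tilde Y(t)^\top$ on $[-1,2]$ in this way. Near $t=1$ our branch equals $Q(t)=Y(t)J_0\tilde Y(t)^\top$ for a constant sign matrix $J_0$. This formula defines an analytic successor for all $t$, and $\psi(Q(t))\equiv0$ by analytic continuation.

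But Step 2 and the choice of $w$ give $\psi(Q(t))\asymp t^{\min_\alpha\alpha^\top v}$ as $t\downarrow0$. This is a contradiction. ∎

### 5.4. Convergence from almost every start

We need one local estimate. It is stated with a perturbation, and for kurtoses of any signs, for use in Section 7. For local cubic convergence see also [13, 19].

**Lemma 5.4.1.** *There are $\delta_0,C>0$ such that, whenever $\operatorname{dist}(U,\mathcal S^p)\le\delta_0$, every polar factor $Q$ of a matrix $\hat N$ satisfies*

$$
\operatorname{dist}(Q,\mathcal S^p)\le C\big\{\operatorname{dist}(U,\mathcal S^p)^3+\|\hat N-N(U)\|\big\}.
$$

*Proof.* Since $N(PU)=PN(U)$ for $P\in\mathcal S^p$, we may assume that the nearest element is $I$. Write $\hat N=D+F$ with $D=\operatorname{diag}(\kappa_au_{aa}^3)$. Then $\|F\|$ is at most a constant times the expression in braces.

Let $J$ be the diagonal matrix of the signs of the $\kappa_a$. If $\kappa_p=0$, choose $J_p$ so that $\det J=\det Q$; the last column is then a Lipschitz function of the others. Optimality of $Q$ gives

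$$
c\|Q-J\|^2\le\tfrac12\sum_a|d_a|\,\|(Q-J)e_a\|^2=\langle D,J-Q\rangle\le\langle F,Q-J\rangle
$$

for some $c>0$, and the claim follows. ∎

**Theorem 5.4.1.** *Under Assumptions 1 and 2 there is a null set, not depending on $\tau$, such that every run started outside it has the following properties.*

1. *If $\tau>0$, the run converges to a separating matrix up to the signs of the rows, and it makes only finitely many reflections.*
2. *If $\tau=0$, either the run converges to a separating matrix up to the signs of the rows, or $\sigma(U_k)\to0$. The latter is impossible for $p\le3$.*

*The convergence is cubic: $\operatorname{dist}(U_{k+1},\mathcal S^p)\le C\operatorname{dist}(U_k,\mathcal S^p)^3$ for all large $k$.*

*Proof.* By Lemma 4.3.1 we may take $\kappa_a\ge0$, since changing column signs of a signed permutation matrix is the same as changing row signs.

For $p=2$ the iteration acts on the angle of $U$ by $\tan\theta\mapsto\tan^3\theta$, and the claims are immediate.

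For $p\ge3$ put $\mathcal N_0=\mathcal N^*\cup(\mathcal U^p\setminus\mathcal R)$. Let $\mathcal N_{k+1}$ consist of $\mathcal N_k$ and of all $U\in\mathcal R$ with a successor in $\mathcal N_k$. By Lemmas 5.2.2 and 5.3.1, $\bigcup_k\mathcal N_k$ is null.

A run started outside this set never enters $\mathcal N_0$. In particular $\sigma(U_k)>0$ for all $k$. Unless $\tau=0$ and $\sigma(U_k)\to0$, Lemma 5.2.1 shows that the run converges to a regular fixed point. By Lemma 5.2.2 this point belongs to $\mathcal S^p$. Lemma 5.4.1 gives the rate.

Finally, let $p=3$. The entrywise cubes of two non-proportional vectors are non-proportional, so $N(U)$ always has rank at least two. By compactness $\sigma$ is bounded away from zero. ∎

## 6. Other nonlinearities

### 6.1. Only the cubic is free of spurious attractors

We return to the vector model and the update (1). Adding a linear function to $g$ does not change $T_g$, so Theorem 5.1.1 covers all odd polynomials of degree three. The usual condition for the separating solution to be locally attracting is

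$$
\mathrm E\{z_ag(z_a)-g'(z_a)\}\ne0\quad\text{for all }a. \tag{9}
$$

**Theorem 6.1.1.** *Let $g$ be odd and continuously differentiable, with $g'$ of at most polynomial growth. Suppose that $g$ is not a polynomial of degree at most three. Then there is a bivariate independent component model, with smooth densities, normal tails and nonzero excess kurtoses, which satisfies (9) and in which symmetric FastICA has a spurious attractor.*

*Proof.* Take $A=I$. For a unit vector $u$ put

$$
\nu(u)=\mathrm E\{g(u^\top z)z\}-\mathrm E\{g'(u^\top z)\}u ,
$$

and let $R$ be the rotation by $\pi/2$. In each model below, $\nu(Ru)=\pm R\nu(u)$. The rows of $T_g(W)$ are then orthogonal and of equal length. Up to row signs, the iteration is therefore the map $u\mapsto\nu(u)/\|\nu(u)\|$ on directions. It suffices to find a fixed direction off the coordinate axes at which $\nu\ne0$ and the derivative has modulus below one.

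The sources will have densities $\phi(1+\eta)$, with $\eta$ small, smooth, compactly supported and orthogonal to $H_0,H_1,H_2$ in $L^2(\phi)$. Write $(\cdot,\cdot)$ for the inner product of that space. The inner products of a smooth compactly supported function with finitely many linearly independent functions can be prescribed freely.

**Case 1: $g$ has at least two nonzero Hermite coefficients of degree three or more.** Give both sources the density $\phi(1+\varepsilon\eta)$ with $\eta$ even. Let $u=(\cos\theta,\sin\theta)^\top$, $y=u^\top z$ and $\bar y=(Ru)^\top z$. The iteration is

$$
\theta\mapsto\theta+\arctan\frac{\mathrm E\{g(y)\bar y\}}{\mathrm E\{yg(y)-g'(y)\}}\pmod\pi .
$$

Where the denominator is nonzero, exchangeability makes $\theta=\pi/4$ a fixed point, with derivative

$$
\frac{\mathrm E\{g'(y)(\bar y^2-1)\}}{\mathrm E\{yg(y)-g'(y)\}}. \tag{10}
$$

Let $F_1(z_1)$ and $F_2(z_1)$ be the conditional expectations, given $z_1$, of the integrands in the denominator and numerator when $z$ is standard normal. Integration by parts and the addition formula for Hermite polynomials give

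$$
(F_1,H_j)=2^{-j/2}j\,(g,H_{j-1}),\qquad(F_2,H_j)=(j-1)(F_1,H_j).
$$

The even functions $F_1,F_2,H_0,H_2$ are therefore linearly independent. We can choose $\eta$ with $|(F_2,\eta)|<|(F_1,\eta)|$.

This condition is open. Neither $H_4$ nor $yg(y)-g'(y)$ lies in the span of $H_0$ and $H_2$, so we can also arrange nonzero kurtosis and (9). The denominator of (10) is $2\varepsilon(F_1,\eta)+O(\varepsilon^2)$ and the numerator is $2\varepsilon(F_2,\eta)+O(\varepsilon^2)$. For small $\varepsilon$ the fixed point is attracting.

In the remaining cases we may take $g=H_{d-1}$ with $d\ge6$ even. Put $m_j=\mathrm EH_j(z_1)$ and $m_j'=\mathrm EH_j(z_2)$. Then $m_0=m_0'=1$, the values for $j=1,2$ vanish, and those for $3\le j\le d$ can be any sufficiently small numbers. Condition (9) says that $m_dm_d'\ne0$.

The addition formula gives $\nu=\nabla\Phi/d$, where

$$
\Phi(u)=\mathrm E\big\{\|u\|^dH_d(u^\top z/\|u\|)\big\}=\sum_{j=0}^d\binom dj m_jm'_{d-j}\,u_1^ju_2^{d-j}.
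$$

In the coordinate $t=u_2/u_1$ the iteration is $t\mapsto\partial_2\Phi/\partial_1\Phi$.

**Case 2: $d\ge8$.** Take identically distributed symmetric sources for which, among $m_3,\dots,m_d$, exactly $m_4$, $m_{d-4}$ and $m_d$ are nonzero. Then

$$
\Phi=m_d(u_1^d+u_2^d)+\gamma\,(u_1^4u_2^{d-4}+u_1^{d-4}u_2^4),
$$

where $\gamma$ is a nonzero multiple of $m_4m_{d-4}$. The point $t=1$ is fixed, with derivative

$$
\frac{(d-1)m_d+\lambda\gamma}{m_d+\gamma},\qquad\lambda=\frac{(d-8)^2}{d}-1 .
$$

For these $d$ we have $\lambda\ne0$ and $\lambda\ne d-1$. The choice $m_d=-\lambda\gamma/(d-1)$ is thus admissible, and it makes the derivative zero.

**Case 3: $d=6$.** Take $m_3=m_3'\ne0$, $m_6=-m_6'=10\beta m_3^2$ with $\beta=\sqrt2/5$, and any small nonzero $m_4,m_4'$. Then

$$
\Phi=m_6(u_1^6-u_2^6)+20m_3^2u_1^3u_2^3,
$$

so that $\Phi(Ru)=-\Phi(u)$. The iteration is

$$
t\mapsto\frac{t^2(1-\beta t^3)}{\beta+t^3}.
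$$

It fixes $t=1/\sqrt2$, where its derivative is $2-\frac13-\frac53=0$. ∎

In particular, both $\tanh y$ and $ye^{-y^2/2}$ fail on an open set of starting values in some model that satisfies (9).

## 7. The sample algorithm

### 7.1. Consistency from a random start

Let $X_1,\dots,X_n$ be a random sample from the model of Section 3. Replace all expectations, including those in the standardization, by sample means. This gives matrices $\hat M_1,\dots,\hat M_n$, an update $\hat T$ and iterates $\hat W_k$. The corresponding projection pursuit criterion, with $w_i^\top$ the rows of $W$, is

$$
\hat C(W)=\sum_{i=1}^p\Big|\frac1{nq}\sum_{j=1}^n(w_i^\top\hat M_jw_i)^2-(q+2)\Big| .
$$

**Theorem 7.1.1.** *Let Assumptions 1 and 2 hold, with finite eighth moments. Fix $\tau>0$, and draw $\hat W_0$ independently of the data from a fixed distribution with a density on $\mathcal U^p$.*

1. *We have $\limsup_{k\to\infty}\operatorname{dist}(\hat W_kA,\mathcal S^p)=O_P(n^{-1/2})$.*
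2. *Suppose that no $\kappa_a$ is zero. With probability tending to one, $\hat C$ has a unique global maximizer up to the order and signs of the rows, and $\hat W_k$ converges to it up to these changes.*

*Proof.* Put $\hat N(U)=\hat T(UA^\top)A$. This is a cubic polynomial map whose coefficients are smooth functions of sample moments of order at most four. Hence $\hat N\to N$ almost surely in $C^1(\mathcal U^p)$, and $\varepsilon_n:=\sup\|\hat N-N\|=O_P(n^{-1/2})$.

Let $\mathcal V$ be the open $\delta$-neighbourhood of $\mathcal S^p$, with $\delta$ small. By (3), $h$ attains its maximum $\sum|\kappa_a|$ on $\mathcal S^p$, and $\sigma$ is positive there. So for small $\delta$ and $\varepsilon_n$ no reflection is accepted from a point of $\mathcal V$. Lemma 5.4.1 then shows that a sample run entering $\mathcal V$ stays there, with

$$
\operatorname{dist}(\hat U_{k+1},\mathcal S^p)\le\tfrac12\operatorname{dist}(\hat U_k,\mathcal S^p)+C\varepsilon_n .
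$$

The limit superior of the distances is then at most $2C\varepsilon_n$.

To see that the run does enter $\mathcal V$, fix a start outside the null set of Theorem 5.4.1 and a data sequence for which $\varepsilon_n\to0$. Suppose that for infinitely many $n$ the run avoids $\mathcal V$. Along a diagonal subsequence its $k$th iterate converges to some $U_k\notin\mathcal V$, for every $k$.

By induction, $(U_k)$ is a population run. Limits of polar factors are polar factors. For $p\ge3$ the vector $y_k$ converges up to sign, because $U_k\in\mathcal R$. The tie rule of Section 4.2 allows the limiting decision in Step 2. This contradicts Theorem 5.4.1. So, almost surely, the run enters $\mathcal V$ for all large $n$, which proves part 1.

For part 2, let $P\in\mathcal S^p$, and let $S=P\Sigma P^\top$ be the diagonal matrix of the signs of the corresponding kurtoses. Near $P$, the map that sends $U$ to $S$ times the polar factor of $N(U)$ is analytic. By Lemma 5.4.1 it fixes $P$ and has zero derivative there. For small $\delta$ and large $n$, its sample version is therefore a contraction of the closed $\delta$-ball around $P$. The run converges, up to row signs, to the unique fixed point in such a ball. The fixed points in different balls differ only by signed permutations of the rows.

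The criterion $\hat C$ converges uniformly to $\sum_i|\sum_a\kappa_au_{ia}^4|$, which is at most $\sum_a|\kappa_a|$, with equality only on $\mathcal S^p$. So for large $n$ every global maximizer $W$ has $WA$ in one of these balls. Stationarity there says that $S\hat T(W)W^\top$ is symmetric, and this matrix is close to the positive definite $P|K|P^\top$. Hence $SW$ is the polar factor of $\hat T(W)$, and $WA$ is the fixed point in that ball. ∎

Applying the theorem in each mode and combining the rotations with the standardization gives root-$n$ consistent estimates of all $r$ unmixing matrices, up to scale, order and signs. For $r=1$, part 2 identifies the output of the algorithm with the symmetric FastICA estimate whose limiting distribution was derived in [12].

## 8. Concluding remarks

Among odd nonlinearities, symmetric FastICA is free of spurious attractors in all models exactly when the nonlinearity is cubic. For the cubic, the signs of the kurtoses drop out of the iteration, and almost every start leads to separation once nearly singular updates are handled by a reflection. For tensors this gives a method that, like TFOBI, uses only decompositions of $p_m\times p_m$ matrices, but needs only the kurtosis assumption of TJADE.

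Two questions remain open. The first is whether, for $p\ge4$ and $\tau=0$, the starts with $\sigma(U_k)\to0$ always form a null set. The second is quantitative: our arguments do not bound the number of iterations before the cubic phase begins, nor the sample size needed when the dimensions grow.
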